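\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4,parskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\QQ}{\mathcal P}
\newcommand{\NS}{\mathop{\rm NS}}
\newcommand{\Num}{\mathop{\rm Num}}
\newcommand{\MW}{\mathop{\rm MW}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Root types on Enriques surfaces]{Root types of arbitrary rank on Enriques surfaces in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

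\begin{abstract}
We classify the ADE configurations of smooth rational curves on Enriques surfaces in odd characteristic, with no restriction on the rank. Their moduli spaces have the expected dimension and at most eleven components, all of them rational, and every configuration lifts to characteristic zero. We also determine the non-taut singularities which arise in characteristics $3$ and $5$.
\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, one knows which rational double points can occur on a surface whose minimal resolution is an Enriques surface. The exceptional curves span a root lattice $R$ of rank at most $9$, called the root type. If the rank is $9$, then the singular surface has the Betti numbers of $\PP^2$. This case was settled by Hwang--Keum--Ohashi \cite{HKO} and Sch\"utt \cite{S1}. Shimada \cite{Shimada} went on to treat all ranks by a machine computation based on the period map.

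In odd characteristic, Sch\"utt \cite{S2} classified the root types of rank $9$, which give rise to $\Q_\ell$-cohomology projective planes, together with their moduli. His method leads to extremal rational elliptic surfaces and depends on the rank being maximal. The aim of this paper is to remove this hypothesis.

\begin{Theorem}\label{thm}
Exactly $128$ non-zero root types are supported on Enriques surfaces in odd characteristic $p$ ($124$ if $p=3$, and $127$ if $p=5$). They are the types of rank $9$ from \cite{S2} and all types of rank at most $8$ other than
\[
A_2+6A_1,\quad 2A_2+4A_1,\quad D_4+2A_2,\quad\text{and, if $p=3$,}\quad 3A_2+2A_1.
\]
For each such type $R$, of rank $r$, the following hold:
\begin{enumerate}[(i)]
\item the Enriques surfaces supporting $R$ form a moduli space of pure dimension $10-r$;
\item this space has at most $11$ components, with equality exactly for $R=2A_3+2A_1$;
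\item each component is defined and rational over $\F_p$;
\item the components arising for $r\le 8$ are $116$ explicit families ($114$ if $p=3$), listed in Proposition \ref{prop:list};
\item every Enriques surface with a configuration of type $R$ lifts to characteristic zero together with the configuration.
\end{enumerate}
\end{Theorem}

Here \emph{rational} means that the isomorphism classes of the general members correspond bijectively, and algebraically over $\F_p$, to the points of an open subset of $\mathbb A^{10-r}$. Thus we do not distinguish varieties which differ by a purely inseparable map. For $r=9$, the list of types and the statements (i)--(iii) are Sch\"utt's, and we quote them. We do not tabulate the components for each individual $R$; Lemma \ref{lem:support} reduces this to a finite check which does not involve $p$.

In characteristics $3$ and $5$, the root type does not determine the singularities. In Artin's notation \cite{A3}, there are $E_6^1,E_6^0,E_7^1,E_7^0,E_8^2,E_8^1,E_8^0$ for $p=3$, and $E_8^1,E_8^0$ for $p=5$. Only the form with the largest upper index is $F$-pure. Our second result decides which forms occur, as Stadlmayr \cite{St} did for del Pezzo surfaces.

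\begin{Theorem}\label{thm2}
Let $S$ be obtained by contracting an ADE configuration on an Enriques surface in odd characteristic $p$. If $S$ has a singularity which is not $F$-pure, then its configuration of singularities is one of
\[
E_6^0,\;\; E_6^0+A_1,\;\; E_6^0+A_2,\;\; E_7^0,\;\; E_7^0+A_1,\;\; E_8^1\quad (p=3),\qquad E_8^0\quad(p=5).
\]
All of these occur, and each root type of Theorem \ref{thm} also occurs with $F$-pure singularities. In particular, $\Q_\ell$-cohomology projective planes obtained from Enriques surfaces have only $F$-pure singularities.
\end{Theorem}

For $p>5$, our list of root types agrees with Shimada's, but we do not use his computation. We rely on two other ideas from the complex theory. One is Nikulin's root invariant \cite{Ni}, which has been used in all characteristics $\neq2$ by Brandhorst and Gonz\'alez-Alonso \cite{BG}. The other is the relation between Enriques surfaces and cuspidal plane quintics, found by Kond\=o \cite{Ko} in terms of periods and applied to nodal surfaces by Dolgachev and Kond\=o \cite{DK}. We claim no novelty for this relation, but we prove the algebraic form of it which we need. The main work lies in bounding supersingular families and in parametrizing the equisingular families of quintics in every odd characteristic. For complex quintics, see \cite{Wall}; the particular root type $4A_2$ was studied in \cite{RS}.

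The paper is organized as follows. Section \ref{s:set} fixes the notation and reviews root invariants. Section \ref{s:eq} translates the problem into one about plane quintics, and Section \ref{s:dim} computes the dimensions of the resulting families. The $116$ families are found in Section \ref{s:list} and parametrized in Section \ref{s:par}. Section \ref{s:comp} completes the proof of Theorem \ref{thm}, and Section \ref{s:35} proves Theorem \ref{thm2}.

\section{Set-up}\label{s:set}

We work over an algebraically closed field $k$ of characteristic $p>2$. Enlarging $k$ does not affect our statements, so we assume it to be uncountable. Root lattices are negative-definite, and a root is a vector of square $-2$. A \emph{subdiagram} of a root lattice is a primitive sublattice spanned by roots; equivalently, it is spanned by part of a basis of simple roots. An Enriques surface \emph{supports} $R$ if it contains smooth rational curves whose dual graph is the Dynkin diagram of $R$.

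\begin{Theorem}[Sch\"utt {\cite[Thm.~1.1]{S2}}]\label{thm:9}
For $p>5$, Enriques surfaces support exactly $31$ root types of rank $9$. For $p=5$ one has to omit $2A_4+A_1$, and for $p=3$ one has to omit $A_5+A_2+2A_1$, $A_3+3A_2$ and $E_6+A_2+A_1$. Each type is supported on at most three one-dimensional families, each with a rational base and defined over $\F_p$.
\end{Theorem}

The $31$ types include $2A_3+3A_1$ and
\begin{equation}\label{eq:eight}
\begin{gathered}
A_9,\quad A_6+A_2+A_1,\quad A_5+A_4,\quad D_9,\\ D_5+A_4,\quad E_6+A_3,\quad E_7+A_2,\quad E_8+A_1 .
\end{gathered}
\end{equation}
The lattices \eqref{eq:eight} have no proper even overlattices.

\subsection{Root invariants}

Let $\pi:X\to Y$ be the K3 cover of an Enriques surface, with involution $\tau$. Put $L=\Num(Y)\cong U+E_8$ and $V=L/2L$. The quadratic form $q(\alpha)=\alpha^2/2 \bmod 2$ on $V$ is non-degenerate and split, and $O(L)\to O(V)$ is surjective \cite[\S2.9]{CD}.

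The classes $D-\tau^*D$ with $D\in\NS(X)$ form an even negative-definite lattice once the intersection form is divided by $2$. Let $K=K(Y)$ be the sublattice spanned by its roots. The rule
\[
\xi(D-\tau^*D)=\pi_*D \bmod 2L
\]
defines a map $\xi:K\to V$ which respects the quadratic forms modulo $2$. Let $H$ be the kernel of the induced map $K/2K\to V$. The pair $(K,H)$ is the \emph{root invariant} of $Y$. By Witt's theorem, it determines $\xi$ up to $O(L)$.

Let $\Phi$ be the set of roots $\alpha\in L$ which reduce to $\xi(v)$ for some root $v\in K$. For such $\alpha$, the class $(\pi^*\alpha+v)/2\in\NS(X)$ has square $-2$, so $\pm\alpha$ is effective. Conversely, a smooth rational curve on $Y$ splits on $X$, so its class lies in $\Phi$. The set $\Phi$ is stable under the reflections in its elements. Hence the nef cone is a chamber for $\Phi$, and the smooth rational curves are the simple roots.

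\begin{Lemma}\label{lem:support}
The surface $Y$ supports $R$ if and only if there is an embedding $R\subset L$ such that $\Phi\cap(R\otimes\Q)$ is the set of roots of $R$. In particular, this depends only on $(K,H)$. If $Y$ supports $R$, then $R$ also embeds into $K$ in such a way that $\xi|_R$ is the reduction modulo $2L$.
\end{Lemma}

\begin{proof}
An effective class in the span of a contractible configuration is supported on that configuration. This gives one implication. For the other, take a general class of positive square in $R^\perp$ and move it into the nef cone by reflections in $\Phi$, after a change of sign if necessary. The curves orthogonal to it then form a configuration of type $R$. For the last claim, lift the configuration, which is a union of trees, to $X$ and send a curve with lift $D$ to $D-\tau^*D$.
\end{proof}

\begin{Lemma}\label{lem:tools}
\begin{enumerate}[(a)]
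\item If there is an embedding $K\subset L$ for which $K/2K\to V$ has kernel $H$, then $Y$ supports $K$.
\item Let $0\neq e\in V$ be isotropic, and let $K_e$ be the system of roots $v\in K$ with $\xi(v)\perp e$. Assume that $\xi(v)+\xi(v')\ne e$ for all $v,v'\in K_e$. Then $Y$ has an elliptic fibration whose reducible fibers are the extended Dynkin diagrams of $K_e$.
\item A configuration $3A_2$ on $Y$ is primitive in $L$ or primitive in $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We may assume that $\xi$ is the reduction map. In an even negative-definite lattice, two roots which are congruent modulo $2$ agree up to sign. Apply this to the primitive closure of $K$ in $L$, and use Lemma \ref{lem:support}.

(b) Lift $e$ to a primitive isotropic vector $E\in L$. After reflections in $\Phi$, we may assume that $E$ is the class of a half-fiber. The root system of the fibers is the image of $\Phi\cap E^\perp$ in $E^\perp/E\cong E_8$. Up to sign, the roots of $E_8$ correspond to the non-isotropic vectors of $e^\perp/e$, and the image consists of the classes $\xi(v)$ with $v\in K_e$.

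If $v\ne\pm v'$, then $\xi(v)\ne\xi(v')$, since otherwise $(v-v')/2$ would be an anti-invariant class of square $-2$ on $X$. By assumption, the two classes remain distinct modulo $e$. We obtain a bijection between pairs of roots which preserves orthogonality, and hence the Dynkin type.

(c) Otherwise both primitive closures are $E_6$. As $3A_2\subset E_6$ has odd index, they have the same image in $V$. All $36$ non-isotropic vectors of $E_6/2E_6$ are classes of roots. So all roots of $E_6\subset L$ lie in $\Phi$, contradicting Lemma \ref{lem:support}.
\end{proof}

\section{Translation into plane quintics}\label{s:eq}

\subsection{Equations}

The cubic resolvent of a quartic $F=F_4z^4+\dots+F_0$ is
\[
\rho_F(x)=x^3+F_2x^2+(F_1F_3-4F_0F_4)x+F_1^2F_4+F_0F_3^2-4F_0F_2F_4 .
\]
It has the same discriminant as $F$. The curve $y^2=F(z)$ has Jacobian $y^2=\rho_F(x)$ (cf.~\cite{Fisher}) and maps to it with degree $4$.

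For each half-fiber on $Y$, there is a second half-fiber meeting it with multiplicity one \cite[Thm.~3.4.1]{CD}. Such a pair exhibits $X$ as the minimal resolution of Horikawa's model \cite[\S3.3]{CDL}
\begin{equation}\label{eq:h}
w^2=h_4z^4+sh_3z^3+h_2z^2+sh_1z+h_0,\qquad \tau(s,z,w)=(-s,-z,-w).
\end{equation}
Here $h_0,\dots,h_4$ are polynomials in $t=s^2$ of degrees at most $2,1,2,1,2$, and $t$ induces the fibration given by the first half-fiber. The branch curve in $\PP^1\times\PP^1$ has simple singularities, and $h_0h_4$ does not vanish at $t=0,\infty$. These conditions define an open subscheme $\HH\subset\mathbb A^{13}$ over $\Z[1/2]$.

The Jacobian of $Y\to\PP^1_t$ is the rational elliptic surface
\[
J:\quad y^2=(x+h_2)(x^2-4h_0h_4)+t(h_1h_3x+h_1^2h_4+h_0h_3^2).
\]
Its fibers at $t=0,\infty$ are smooth or multiplicative, and they carry the distinguished point $x=-h_2$. On a smooth fiber, this is the two-torsion point by which $\tau$ translates the fiber of $X$. On a singular fiber, it is the node. Substituting $x=tu-h_2$ turns the right-hand side into $tQ(t,u)$, where
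\[
Q=u\big((tu-h_2)^2-4h_0h_4\big)+h_1h_3(tu-h_2)+h_1^2h_4+h_0h_3^2=\sum_{i=0}^4Q_i(u)t^i .
\]
The polynomials $Q_0,Q_4$ have degree at most $1$, the polynomials $Q_1,Q_3$ have degree at most $2$, and $Q_2$ is a monic cubic. Hence the resolvent of $Q$ with respect to $t$ takes the shape
\begin{equation}\label{eq:f}
\begin{gathered}
f=x^3+a(u)x^2+b(u)x+c(u),\\
\deg a\le 3,\quad \deg b\le 4,\quad \deg c\le5,\quad a_3(b_4^2-4a_3c_5)\ne0,
\end{gathered}
\end{equation}
where indices denote coefficients. Indeed, $a_3=1$, and $b_4^2-4c_5$ is $256$ times the product of the constant and the leading coefficients of $h_0$ and $h_4$.

Let $\QQ$ be the $15$-dimensional space of all polynomials \eqref{eq:f}. It parametrizes plane quintics with an ordinary cusp $o$ at infinity whose tangent, the line at infinity, meets the curve in two further distinct points. The lines through $o$ are the \emph{vertical} lines $u=\text{const}$. The coordinate changes which preserve this set-up form the five-dimensional group
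\[
G:\quad (x,u)\mapsto(\lambda_1x+\mu_1u+\mu_2,\;\lambda_2u+\mu_3).
\]

Let $X_1$ be the base change of $J$ by $t=s^2$, which is the Jacobian of $X\to\PP^1_s$. Let $X_2$ be the quadratic twist $y^2=Q(t,u)$ of $J$, and let $Z$ be the Jacobian $y^2=f(x,u)$ of $X_2\to\PP^1_u$. The twist takes place at two semi-stable fibers, so the smooth minimal models of all three surfaces are K3. They are related by rational maps
\[
\psi:\quad X\overset{4:1}{\dashrightarrow}X_1\overset{2:1}{\dashrightarrow}X_2\overset{4:1}{\dashrightarrow}Z .
\]
Since $Z$ is a K3 surface, $f$ has only simple singularities. The discriminant of $f$ has degree $14$, and $Z$ has a fiber of type $I_4^*$ at $u=\infty$. This gives $U+D_8\subset\NS(Z)$.

An isomorphism between two such elliptic surfaces which respects the zero sections and the fibers at $\infty$ comes from $G$. Indeed, two roots of $f$, viewed as Laurent series in $1/u$, have degree at most $1$, while the third has degree $3$. So $x$ can only be translated by a linear polynomial. Since K3 surfaces have no vector fields, the stabilizers in $G$ are finite.

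\begin{Proposition}\label{prop:quintic}
\begin{enumerate}[(a)]
\item The lattice $K(Y)$ is the sum of the ADE types of the singular points of the affine curve $f=0$. Moreover $H\cong\MW(Z)[2]$. A two-torsion section corresponds to $2y\bmod 2K$, where $y\in K^\vee/K$ records the fiber components which it meets.
\item Two equations \eqref{eq:h} define isomorphic Enriques surfaces if and only if their quintics are $G$-equivalent. The union $\UU\subset\QQ$ of these $G$-orbits is open.
\item The K3 surfaces $X$ and $Z$ have the same height.
\item The set $\UU$ contains each $f\in\QQ$ with simple singularities such that $b=Pg$ and $c=P^2l$ for polynomials $P,g,l$ of degrees at most $2,2,1$.
\end{enumerate}
\end{Proposition}

\subsection{The complex case}

Consider a very general point of $\HH(\C)$. The transcendental lattice $N=T(X)\cong U+U(2)+E_8(2)$ is then the anti-invariant lattice of $\tau$, and its Hodge endomorphisms are scalars. Put $M=T(Z)$.

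\begin{Lemma}\label{lem:C}
We have $\NS(Z)=U+D_8$, and there is a Hodge isometry $\theta:M\to N^\vee(2)$ such that $\psi^*=8\theta$ on $M$.
\end{Lemma}

\begin{proof}
The Jacobian of a genus one fibration of index $n$ on a K3 surface has a transcendental lattice which contains the original one with index $n$ (see \cite{Huy}). Thus $N\subset T(X_1)$ has index $2$.

The surface $X_2$ is the resolved quotient of $X_1$ by a Nikulin involution with invariant lattice $U+T(X_1)$. By \cite[\S1.8]{vGS}, pull-back maps the orthogonal complement of the eight exceptional curves onto twice the dual of the invariant lattice. Hence $T(X_2)=T(X_1)^\vee(2)$, and this has index $2$ in $N^\vee(2)$.

On the other hand, $\NS(X_2)=U+2D_4$ has discriminant $16$ up to sign, while $\NS(Z)\supset U+D_8$ has rank $10$. The fibration $X_2\to\PP^1_u$ has a bisection. It follows that $\NS(Z)=U+D_8$ and that $T(X_2)\subset M$ has index $2$.

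The even overlattices of $T(X_2)$ of index $2$ correspond to the nine non-zero isotropic elements of the discriminant group of $2D_4$. These correspond in turn to the pairs of two-torsion points of order two on the fibers of $J$ at $0$ and $\infty$. The monodromy over $\HH_\C$ interchanges the points $x=\pm2\sqrt{h_0h_4}$ on either fiber, so only one pair is invariant. Both $M$ and $N^\vee(2)$ are invariant, since they are defined in families. Therefore they coincide. Finally, $\psi^*$ is a scalar multiple of $\theta$ which multiplies the intersection form by $32$. This gives $\psi^*=\pm8\theta$, and we choose the sign of $\theta$ accordingly.
\end{proof}

\subsection{Proof of Proposition \ref{prop:quintic}}

By a \emph{generic lift} of $h\in\HH(k)$, we mean a lift to a discrete valuation ring of mixed characteristic which hits the generic point of $\HH$. Lemma \ref{lem:C} applies to its geometric generic fiber.

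(a) Choose a generic lift. After a finite base change, the quotient of \eqref{eq:h} by $\tau$ and the Weierstrass model of $Z$ admit simultaneous resolutions \cite{A1}. This identifies $H^2(X,\Z_2)$ and $H^2(Z,\Z_2)$ with their complex counterparts, compatibly with $\tau$ and with $U+D_8$.

The graph of $\psi$ specializes to a correspondence which acts as $8\theta$ on $M\otimes\Z_2$. Its transpose acts as $4\theta^{-1}$ on $N\otimes\Z_2$. Both preserve algebraic classes. Moreover, a class in $\NS[1/2]$ which is $2$-adically integral lies in $\NS$. Hence $2\theta$ maps the orthogonal complement of $U+D_8$ in $\NS(Z)$ onto $\NS(X)\cap 2(N^\vee\otimes\Z_2)$. The latter is the lattice of classes $D-\tau^*D$, and $2\theta$ is an isometry for the halved form. The roots orthogonal to $U+D_8$ are spanned by the components of the finite fibers which miss the zero section. This proves the claim on $K$.

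For $v$ in this root lattice, we have $\xi(2\theta v)=0$ if and only if $\theta v\in N\otimes\Z_2$, that is, $v/2\in M^\vee\otimes\Z_2$. This says that $v/2$ glues with an element of $D_8^\vee$ to a class in $\NS(Z)$. As $D_8$ is primitive, $H$ is the two-torsion subgroup of $\NS(Z)/(U+D_8+K)=\MW(Z)$.

(b) We first show that $\HH\times G\to\QQ$ is flat. Given $Z$, there are finitely many choices for $X_2$, since $\mathrm{Br}(Z)[2]$ is finite. Each $X_2$ has countably many elliptic fibrations, which gives countably many $X_1$ and then countably many $X$. Each $X$ has countably many models \eqref{eq:h} up to rescaling $s,z,w$. Thus the fibers of the map have dimension at most $3=18-15$. Source and target are smooth over $\Z[1/2]$, so the map is flat. In particular, $\UU$ is open.

Suppose that $h$ and $h'$ give equivalent quintics. By flatness, they have generic lifts with equivalent quintics. By Lemma \ref{lem:C}, the lattices $N$ of the lifts are Hodge isometric, so the lifted Enriques surfaces are isomorphic by the Torelli theorem \cite{Na}. By \cite{MM}, the isomorphism specializes to a birational map, and hence to an isomorphism $Y\cong Y'$.

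Conversely, let $h$ and $h'$ be models of the same $Y$. The universal deformation of $Y$ over $W(k)$ is smooth of relative dimension $10$, and both models extend over it. So we find generic lifts which define the same Enriques surface, and then $T(Z)\cong T(Z')$ by Lemma \ref{lem:C}. The diagram automorphisms of $D_8$ induce all automorphisms of its discriminant form. Hence the isometry extends to $H^2$, respecting the fiber class, the zero section and the fiber components. By the Torelli theorem, the lifted quintics are related by an element of $G$. By \cite{MM} again, the coordinates $x',u'$ reduce to functions on the special fiber of $Z$, and vice versa. There $1,u,x$ are linearly independent. So this element of $G$ and its inverse have integral coefficients, and we may reduce them.

(c) The degree of $\psi$ is prime to $p$. So $\psi$ induces an isomorphism on $H^2(\OO)$, and hence on formal Brauer groups.

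(d) We may assume that $a$ is monic. Then $f$ is the resolvent of
\[
Q=Pt+at^2+gt^3+lt^4 .
\]
The polynomial $Q$ is reduced, since $f$ has non-zero discriminant and simple singularities. Thus $y^2=tQ(t,x/t)$ is a Weierstrass equation with non-zero discriminant and coefficients of degrees at most $2,4,6$. By \eqref{eq:f}, each of its fibers at $0,\infty$ is smooth or has a node at $x=0$, and the fiber at $0$ is nodal. It therefore defines a rational elliptic surface.

By Ogg--Shafarevich theory \cite[Ch.~4]{CDL}, this surface has an Enriques torsor with double fibers at $0,\infty$ and prescribed local invariants of order two. At a smooth fiber, we prescribe the point $x=0$. A model \eqref{eq:h} of the torsor has the same Jacobian and the same distinguished points. So it returns $Q$ up to rescaling and translating $u$, and $f$ up to $G$. \qed

From now on, we regard $\UU/G$ as the moduli space of Enriques surfaces. Components are understood as irreducible components of $G$-stable subsets of $\UU$, and dimensions are counted modulo $G$. We write $\Sigma(K,H)\subset\UU$ for the constructible set on which the root invariant is $(K,H)$.

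\begin{Remark}
If $f$ has at least two affine singular points, or one which is worse than $A_2$, then a suitable line $x=0$ brings it into the shape (d). The proof then recovers $Y$ explicitly as a torsor.
\end{Remark}

\section{Moduli dimensions}\label{s:dim}

In characteristic $3$, supersingular families could a priori be too large. The following normal form will rule this out.

\begin{Lemma}\label{lem:3cusps}
Assume that $K$ has at least three summands $A_2$. Up to $G$, we then have
\begin{equation}\label{eq:3cusps}
f=v^3+\kappa(g_3v^2+2Pg_2v+P^2g_1),\qquad v=x-u^2,\qquad P=\kappa(g_1g_3-g_2^2),
\end{equation}
where $g_i\in k[u]$ is monic of degree $i$, and $\kappa\in k^\times$ is determined by $P$ being a monic cubic. If $p=3$, then $K=3A_2$ or $K=3A_2+A_1$.
\end{Lemma}

\begin{proof}
Each vertical line contains at most one affine singular point. The three cusps are not collinear, since a line through them would be a component. So we may place them on the parabola $v=0$, over the roots of a monic cubic $P$. Expanding $f$ in $v$ and comparing leading terms gives the first equation, with $\kappa=a_3$. The vanishing of the coefficient of $u^6$ in $c$ says that $\kappa(g_1g_3-g_2^2)$ is a monic cubic. This cubic vanishes at the roots of $P$, as the tangent cones there are degenerate. Hence it equals $P$.

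For $p=3$, the discriminant of $f$ is $-\kappa^3P^3(g_3^2-g_2^3)$. Thus $g_3^2-g_2^3$ has degree $5$. Its derivative is $2g_3g_3'$, so $g_3'$ has degree exactly $1$. Any further singular point lies over a multiple root $u_0$ of $g_3^2-g_2^3$ with $P(u_0)\neq0$. If $g_3(u_0)=0$, then $g_2(u_0)=0$ and $P(u_0)=0$, which is excluded. So $u_0$ is the root of $g_3'$. It has multiplicity two, and the singular point is a node.
\end{proof}

\begin{Proposition}\label{prop:dim}
Let $r\le9$. The Enriques surfaces with $\operatorname{rank}K\ge r$ depend on at most $10-r$ moduli.
\end{Proposition}

\begin{proof}
Consider an irreducible family of such surfaces. A K3 surface has only countably many elliptic fibrations with section, so the associated family of surfaces $Z$ has the same number of moduli. If its very general member has finite height, then this number is at most $20-\rho(Z)\le10-r$ by \cite[\S4]{LM}.

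Otherwise $Z$ is supersingular, of Artin invariant $\sigma$ say, and the number of moduli is at most $\sigma-1$. The quotient of $\NS(Z)/p\NS(Z)$ by its radical is a non-split quadratic space of dimension $22-2\sigma$ (see \cite{A2}, \cite{Og}). As $U+D_8$ is split modulo $p$, its complement is non-split of dimension $12-2\sigma$.

Assume that $\sigma\ge12-r$. Let $K_0\subset K$ be any subdiagram of rank $r$, and let $n$ be the $p$-length of its discriminant group. The non-degenerate part of $K_0/pK_0$ embeds into the above complement, so
\[
r-n\le12-2\sigma\le2r-12 .
\]
Since $n\le r/(p-1)$, this forces $p=3$, and $K_0$ is one of
\[
4A_2,\quad 3A_2+3A_1,\quad 4A_2+A_1,\quad A_3+3A_2,\quad A_5+2A_2 .
\]
In the last two cases, the non-degenerate part has dimension $6$, so it fills the whole complement. Its determinant is $32$ resp.~$20$, hence $-1$ modulo $3$. So it is split, a contradiction.

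Thus every subdiagram of rank $r$ is of one of the first three types. It follows that $K$ has rank at least $8$, has only summands $A_1$ and $A_2$, and has at least three summands $A_2$. This contradicts Lemma \ref{lem:3cusps}.
\end{proof}

\begin{Corollary}\label{cor:def}
\begin{enumerate}[(a)]
\item A configuration $R$ of rank $r$ on $Y$ lifts with $Y$ to a finite extension of $W(k)$. If $r\le8$, then $Y$ is a specialization of a surface which supports $R$ and has $\operatorname{rank}K=r$.
\item Let $K_0\subset K(Y)$ be a subdiagram of rank $r\le8$, and put $H_0=H\cap K_0/2K_0$. Then $\Sigma(K_0,H_0)$ is non-empty of pure dimension $10-r$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Write the simple roots of $R$ resp.~$K_0$ as $D_i-\tau^*D_i$. In (a), we take the $D_i$ to be the lifted curves. Consider the universal deformation of $Y$ over $W(k)[[t_1,\dots,t_{10}]]$, which is projective. The locus $T$ over which all $\OO_X(D_i)$ deform is given by $r$ equations \cite{De}. By Proposition \ref{prop:dim}, its special fiber $T_k$ has dimension at most $10-r$. Hence $T_k$ has pure dimension $10-r$, and $T$ has a point over a finite extension of $W(k)$. In (a), the curves themselves deform over $T$, since $H^1(X,\OO_X(D_i))=0$.

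Let $r\le8$, and let $Y'$ be the fiber at a generic point of $T_k$. By Proposition \ref{prop:dim} applied to $r+1$, the lattice $K(Y')$ has rank exactly $r$. This proves (a). In (b), specialization gives $K_0\subset K(Y')\subset K(Y)$, compatibly with $\xi$. As $K_0$ is primitive, $Y'$ has root invariant $(K_0,H_0)$. Applying the same argument at every point of $\Sigma(K_0,H_0)$ shows that the dimension is pure.
\end{proof}

\section{Root invariants of rank at most eight}\label{s:list}

Let $\delta(K)$ be the total delta invariant of a curve with singularities $K$. It is additive, with
\[
\delta(A_n)=\lceil n/2\rceil,\quad \delta(D_n)=\lfloor n/2\rfloor+1,\quad\delta(E_6)=3,\quad\delta(E_7)=\delta(E_8)=4.
\]
By Proposition \ref{prop:quintic}, we have $H=0$ if and only if $f$ is irreducible. If the quintic consists of a line and an irreducible quartic, then $H=\Z/2\Z$. In this case we denote the root invariant by $[K_1]+K_2$, where $K_1$ comprises the singular points on the line. The two-torsion section defines an overlattice $\hat K_1$ of $K_1$ of index $2$. We put $\hat K=\hat K_1+K_2$, and $\hat K=K$ if $H=0$.

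\begin{table}[ht!]
\[
\begin{array}{|l|c|l|}
\hline
[K_1]&\hat K_1&K_2\\
\hline\hline
{[4A_1]}&D_4&0,\ A_1,\ 2A_1,\ A_2,\ A_2+A_1,\ A_3,\ A_4\\
{[A_3+2A_1]}&D_5&0,\ A_1,\ 2A_1,\ A_2,\ A_2+A_1,\ A_3\\
{[2A_3]}&D_6&0,\ A_1,\ 2A_1,\ A_2\\
{[A_5+A_1]}&E_6&0,\ A_1,\ 2A_1,\ A_2\\
{[A_7]},\ [D_6+A_1]&E_7&0,\ A_1\\
{[D_4+2A_1]}&D_6&0,\ A_1,\ A_2\\
{[D_4+A_3]},\ [D_5+2A_1]&D_7&0,\ A_1\\
{[2D_4]},\ [D_5+A_3],\ [D_6+2A_1]&D_8&0\\
{[D_8]},\ [E_7+A_1]&E_8&0\\
\hline
\end{array}
\]
\caption{The $37$ root invariants with $H\ne0$}\label{T1}
\end{table}

\begin{Proposition}\label{prop:list}
Assume that $Y$ supports a root type $R$ of rank $1\le r\le8$ and that $K(Y)$ has rank $r$. Then the root invariant is one of the following $116$:
\begin{enumerate}[(I)]
\item $H=0$, and $K$ is one of the $79$ root lattices of rank $1,\dots,8$ with $\delta(K)\le5$ other than $2A_3+A_2$ and $D_4+2A_2$;
\item $(K,H)$ is one of the $37$ entries of Table \ref{T1}.
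\end{enumerate}
\end{Proposition}

\begin{proof}
If $f$ is irreducible, then $\delta(K)\le5$ by the genus formula, and $K/2K$ embeds into $V$. For $K=2A_3+A_2$ and $K=D_4+2A_2$, the space $K/2K$ has a two-dimensional radical on which $q$ vanishes, and the six-dimensional quotient is non-split. Such a space does not embed into $V$.

If $f$ is reducible, then it has a factor $x-\varphi(u)$ with $\deg\varphi\le1$ or $\deg\varphi=3$. Suppose first that there is a factor with $\deg\varphi=3$. The corresponding section meets the near simple component of the $I_4^*$ fiber. By the height formula \cite{ShMW}, its class $y\in K^\vee$ has odd square. The residual curve is a conic. Since $r\le8$, either $K$ is a sum of lattices $A_n$, or $K=D_4+4A_1$. A lattice $A_n$ has no proper root sublattice of finite index. So $R=K$, or else $K=D_4+4A_1$ and $R=8A_1$. In both cases $2y\in R$. Since $\xi(2y)=0$, the odd vector $y$ lies in $L$, which is absurd.

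There remains a line together with an irreducible quartic. They meet in four affine points, counted with multiplicity, and the affine singular points of the quartic have total delta invariant at most $2$. The singularities on the line arise as follows:
\begin{itemize}
\item contact of order $j$ at a smooth point of the quartic gives $A_{2j-1}$;
\item a transversal line through a point $A_n$ gives $D_{n+3}$;
\item a line tangent to a branch of a node gives $D_6$ or $D_8$;
\item the tangent line at a cusp gives $E_7$.
\end{itemize}
For $r\le8$, this leaves Table \ref{T1} and $[4A_1]+2A_2$. In the last case $R=K$, and the primitive closure of $R$ in $L$ would be $D_4+2A_2$. We have seen that this is impossible modulo $2$.
\end{proof}

\begin{Proposition}\label{prop:exist}
All $116$ root invariants occur, except for $4A_2$ and $3A_2+2A_1$ in characteristic $3$. A surface with one of these root invariants $(K,H)$ supports $K$.
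\end{Proposition}

\begin{proof}
Let $Y$ support one of the types \eqref{eq:eight}. This type is primitive both in $L$ and in $K(Y)$, so it is a subdiagram of $K(Y)$ on which $\xi$ is injective modulo $2$. Every lattice in (I) other than $4A_2$ and $3A_2+2A_1$ is a subdiagram of one of the types \eqref{eq:eight}. It therefore occurs by Corollary \ref{cor:def}.

The two exceptions do not occur for $p=3$ by Lemma \ref{lem:3cusps}. For $p>3$, let $Y$ support $A_3+3A_2$. The primitive closure in $L$ has cyclic discriminant group, so it is $A_3+E_6$. This has odd index over $A_3+3A_2$, so $\xi$ is again injective modulo $2$. By Lemma \ref{lem:tools}(c), $A_3+3A_2$ is primitive in $K(Y)$. Both exceptions are subdiagrams of it.

For (II), write $f=x(x^2+ax+b)$ and $d=a^2-4b$. Table \ref{T2} gives seven examples, with general $\lambda\in k$. In the first four rows, $d$ is displayed as a product $d_1\cdot d_2$ of cubics, and $a=(d_1+d_2)/2$, $b=(d_1-d_2)^2/16$. The singularities can be read off from the roots of $b$ and $d$, in every odd characteristic. By Proposition \ref{prop:quintic}(d), all examples lie in $\UU$. In each of them, $H$ is generated by a sum of four disjoint vertices of the Dynkin diagram. Every entry of Table \ref{T1} is a subdiagram of one of the examples which contains these four vertices. So Corollary \ref{cor:def} applies.

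\begin{table}[ht!]
\[
\begin{array}{|l|c|c|}
\hline
\text{root invariant}&a&d\\
\hline\hline
{[A_7]}+A_2&&u^3\cdot(u^3+\lambda(u-1)^2)\\
{[A_7]}+2A_1&&(u+2\lambda)^2(u+\lambda^2+\lambda^3)\cdot(u+2\lambda^2)^2(u+1+\lambda)\\
{[D_8]}+A_1&&u(u-1)^2\cdot u((u-1)^2+\lambda u)\\
{[2D_5]}&&u^2(u-1)\cdot u(u-1)^2\\
{[E_7+A_1]}&u^3&u^3(u^3+\lambda(u-1))\\
{[D_5+2A_1]}+A_2&u(u^2-3u+\lambda)&u^3(u-2)^3\\
{[D_7+2A_1]}&u(u^2-u+\lambda)&u^5(u-2)\\
\hline
\end{array}
\]
\caption{Examples for Proposition \ref{prop:exist}}\label{T2}
\end{table}

For the last claim, we use Lemma \ref{lem:tools}(a). With three exceptions, $\hat K$ is a subdiagram of one of the types \eqref{eq:eight}. It then embeds primitively into $L$, and $K/2K\to V$ has kernel $H$. For the exceptions, we use the embeddings
\[
4A_2\subset E_8,\qquad 3A_2+2A_1\subset E_6+2A_1,\qquad [2A_3]+2A_1\subset E_7+A_1
\]
into primitive sublattices of $L$. The first two have odd index and the third has quotient $\Z/4\Z$, so they give the required kernels.
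\end{proof}

\section{Rational parametrizations}\label{s:par}

\begin{Proposition}\label{prop:rat}
For each root invariant from Proposition \ref{prop:exist}, the set $\Sigma(K,H)$ is irreducible, and it is defined and rational over $\F_p$.
\end{Proposition}

In each case, we shall find an irreducible variety $B$ over $\F_p$ with a family of quintics which contains, up to $G$, all members of $\Sigma(K,H)$. The conditions that the quintic lie in $\UU$ and have exactly the prescribed singularities are open on $B$. By Proposition \ref{prop:exist}, they hold somewhere. This gives irreducibility.

Moreover, two general points of $B$ will give equivalent quintics exactly if they lie in one orbit of a group acting on $B$. We call coordinates $z_1,\dots,z_n$ on $B$ \emph{triangular} if the group transforms each $z_i$ by affine-linear maps over $k(z_1,\dots,z_{i-1})$. By a lemma of Miyata \cite{Mi}, the invariant field is then purely transcendental. The lemma allows the group to act on the ground field as well, so this holds over $\F_p$. Invariants separate general orbits, so rationality follows.

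\subsection{Linear conditions}\label{ss:lin}

Let $\Gamma$ be the quintic in case (I) and the quartic in case (II). In case (II), we fix the line as $x=0$ and replace $G$ by its stabilizer. Blow up the plane minimally so that the strict transform $\tilde\Gamma$ is smooth and the total transform of the quintic has normal crossings. Write the sum of the multiplicities of $\Gamma$ at all centers as $4+m$, where $4$ is the contribution of $o$.

A singular point off the line contributes to $m$ as follows:
\[
A_n:\ 2\lfloor n/2\rfloor+2,\qquad D_n:\ 2\lceil n/2\rceil-1,\qquad E_6,E_7:\ 6,\qquad E_8:\ 7 .
\]
On the line, $A_1$ contributes $0$, and $A_{2j-1}$ contributes $j$ for $j\ge2$. The type $D_4$ contributes $2$, and the other types in Table \ref{T1} contribute at most $4$.

Assume that $m\le10$ in case (I), or $m\le7$ in case (II). Then
\[
\tilde\Gamma^2=2p_a(\tilde\Gamma)-2+3\deg\Gamma-4-m>2p_a(\tilde\Gamma)-2 .
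\]
Hence $H^1(\tilde\Gamma,\OO(\tilde\Gamma))=0$, and $\OO(\tilde\Gamma)$ has no $H^1$ on the blown-up plane. The clusters of centers of the given combinatorial type form an irreducible variety. Over the open subset where this $H^1$ vanishes, the curves with the assigned multiplicities form a projective bundle $B$.

In a general cluster, no tangent is vertical, and no two points lie on a vertical line. The points of one type then lie over the roots of a monic polynomial $D(u)$. They and their infinitely near centers are determined by a graph $x=\varphi(u)$, with $\varphi$ taken modulo a fixed power of $D$. For points on the line, $\varphi$ is divisible by a prescribed power of $D$. The coefficients of the polynomials $D$ and $\varphi$ are triangular coordinates. Since $G$ preserves a full flag in the space of all equations, they extend to triangular coordinates on $B$.

In case (I), the bound $m\le10$ can only fail for $3A_2$, for sums of lattices $A_n$ with $\delta=4$, and for the eleven types with $\delta=5$ listed in \ref{ss:g0}. In case (II), the bound $m\le7$ fails for the three invariants in \ref{ss:red}.

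\subsection{Three cusps}

For $K=3A_2$, we use \eqref{eq:3cusps}. The monic polynomials $g_1,g_2,g_3$ are free parameters. The stabilizer of the parabola acts through the affine group of the $u$-line, so their coefficients are triangular coordinates.

\subsection{Quintics of genus one}

Let $K$ be a sum of lattices $A_n$ with $\delta(K)=4$. Including $o$ and infinitely near points, the quintic has five double points. No three are collinear, so they lie on a smooth conic. By B\'ezout's theorem, this conic is not tangent to the line at infinity. We may therefore take it to be $w=xu-1=0$, which reduces $G$ to $(x,u)\mapsto(x/\lambda,\lambda u)$. Then
\[
u^3f=w^3+f_2w^2+Pgw+P^2,\qquad \deg f_2\le4,\quad\deg g\le2,\quad \deg P=4,\quad P(0)=1 .
\]
A root of $P$ of multiplicity $j$ gives a point $A_{2j-1}$ or $A_{2j}$. The second alternative holds if and only if $d=g^2-4f_2$ vanishes at this root.

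Conversely, the right-hand side is divisible by $u^3$ if and only if
\[
f_2\equiv3 \bmod u,\qquad Pg-2f_2+3\equiv0\bmod u^2,\qquad P^2-Pg+f_2-1\equiv0\bmod u^3 .
\]
In terms of $\eta=g/2-P$, these conditions read
\[
2P\eta\equiv1\bmod u^2,\qquad 4\eta^2\equiv d+4\bmod u^3 .
\]
So $d$ can be any polynomial of degree at most $4$ with
\[
d\equiv-3-2P'(0)u\bmod u^2,
\]
and $P$ and $d$ determine $g$ and $f_2$.

The polynomial $P$ is a product of powers of polynomials with constant term $1$, one for each type of singularity. If $K\neq4A_2$, then $d$ has to vanish at no more than three non-zero points. These are independent linear conditions on its three free coefficients. If $K=4A_2$, then $d=-3P$, and the only condition is $P'(0)=0$. In either case, we obtain triangular coordinates.

\subsection{Rational quintics}\label{ss:g0}

We normalize the quintic by $\PP^1_s$, with $o$ at $s=\infty$, and sort the eleven types by the number $\nu$ of nodes:
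\[
\begin{array}{ll}
\nu=4:&A_2+4A_1;\\
\nu=3:&A_4+3A_1,\ \ 2A_2+3A_1;\\
\nu=2:&A_3+A_2+2A_1,\ \ A_6+2A_1,\ \ A_4+A_2+2A_1,\ \ 3A_2+2A_1;\\
\nu=1:&A_5+A_2+A_1,\ \ A_4+A_3+A_1,\ \ A_3+2A_2+A_1,\ \ D_5+A_2+A_1 .
\end{array}
\]
Let $C$ be the curve obtained by resolving the nodes only. It has arithmetic genus $6-\nu$. The quintic is given by a net of sections of a line bundle $\mathcal L$ of degree $5$ on $C$.

\subsubsection{The case $\nu\ge2$}
The curve $C$ is determined by the following data:
\begin{itemize}
\item the cusps, given by the roots of a monic polynomial;
\item for $A_{2j}$ with $j\ge2$, a point $s_0$ and a function $\varepsilon^2+c_3\varepsilon^3+c_5\varepsilon^5+\dots+c_{2j-1}\varepsilon^{2j-1}$ in $\varepsilon=s-s_0$, which generates the local ring modulo $\varepsilon^{2j}$;
\item for $A_3$, a monic quadratic $D(s)$ and a linear form $l$ up to scalars, such that $Dl$ generates the local ring modulo $D^2$.
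\end{itemize}
These data give triangular coordinates for the affine group of the $s$-line.

If $\nu=2$, then Riemann--Roch shows that $\mathcal L=\omega_C(-s_1)$ for a unique smooth point $s_1$, and that the net is complete. This adds the coordinate $s_1$.

If $\nu\ge3$, then all singular points of $C$ are of type $A_2$ or $A_4$. The bundle $\mathcal L$ is obtained from $\OO_{\PP^1}(5)$ by choosing at each of them a unit $1+\kappa_1\varepsilon$ resp.~$1+\kappa_1\varepsilon+\kappa_3\varepsilon^3$, with $\varepsilon=1/s$ at $o$. For the two cusps of $2A_2+3A_1$, we regard $\kappa_1$ as a polynomial modulo the quadratic which defines them. We always have $h^0(\mathcal L)=\nu$. So the net is complete for $\nu=3$, and it is a hyperplane in $H^0(\mathcal L)$ for $\nu=4$. All these choices again give triangular coordinates.

\subsubsection{The case $\nu=1$}
Assume first that all singular points are double points. Projection from the node gives a pencil $\mathcal A$ of degree $3$ on $C$, and $\mathcal L=\omega_C\otimes\mathcal A^{-1}$ by adjunction. The net is complete.

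The induced triple cover $t:\PP^1_s\to\PP^1$ ramifies at the preimages of $o$ and of the points $A_{2j}$. By B\'ezout's theorem, the line through the node and a point $A_n$ with $n\ge3$ has contact $2$ at that point. So the completed local ring there is $k[[t]]+t^j\tilde\OO$, where $j=\delta(A_n)$ and $\tilde\OO$ is the normalization. The unique point $A_3$ or $A_5$ accounts for two points of a fiber of $t$; let $s_1$ be the third. Then $C$, and with it the quintic, is determined by $t$, the marked ramification points and $s_1$.

A pencil of binary cubics is a line in $\PP^3$. It ramifies at a given point if and only if it meets the line of cubics with a double root there. These lines are pairwise skew. For $A_5+A_2+A_1$ and $A_4+A_3+A_1$, we place the ramification points at $\infty,0$ and put $s_1=1$. The parameter space is then $\PP^1\times\PP^1$. For $A_3+2A_2+A_1$, we place the ramification points at $\infty,\pm1$. The pencil is determined by its member $s-\mu$ with a double root at $\infty$. So we obtain the parameters $(\mu,s_1)$ up to a simultaneous change of sign.

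For $D_5+A_2+A_1$, put the point $A_2$ at $s=0$, and let the triple point pull back to $D=(s-1)^2(s-\mu)$. Take the lines joining these two points and $o$ as coordinate axes. The quintic is then parametrized by $[D:s^2D:s^2l]$ with a linear form $l$. The parameters are $\mu$ and $[l]\in\PP^1$.

\subsection{Reducible quintics}\label{ss:red}

Write $f=x(x^2+ax+b)$ with $a$ monic, and put $d=a^2-4b$.

For $[A_3+2A_1]+A_2+A_1$, place the point $A_3$ at $u=0$ and the point $A_2$ at $u=1$. Then $d\equiv a^2\bmod u^2$ gives
\[
d=(u-1)^3(u-\lambda)^2(u-\mu^2),\qquad a(0)=\lambda\mu .
\]
This congruence and the condition $\deg(d-a^2)=4$ determine $a$ from the parameters $(\lambda,\mu)$.

For $[2A_3]+A_2$ and $[2A_3]+2A_1$, the polynomial $b$ is a square. So $f$ is equivalent to the unordered pair of coprime monic cubics $a\pm2\sqrt b$. In the first case, one cubic is $u^3$ and the other is arbitrary, up to rescaling $u$. In the second case, the cubics are $(u-\lambda_i)^2(u-\mu_i)$ for $i=1,2$. Then $\lambda_1\pm\lambda_2$ and $\mu_1\pm\mu_2$ are triangular coordinates for the affine group and the interchange. This completes the proof of Proposition \ref{prop:rat}. \qed

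\section{Component analysis}\label{s:comp}

Let $R$ have rank $r\le8$. By Lemma \ref{lem:support} and Corollary \ref{cor:def}, the components of its moduli space are the closures of those $\Sigma(K,H)$ of rank $r$ whose members support $R$. By Propositions \ref{prop:list}, \ref{prop:exist} and \ref{prop:rat}, each of them is rational of dimension $10-r$, and each of the $116$ resp.~$114$ families is a component for $R=K$. Together with Corollary \ref{cor:def}(a), and with Theorem \ref{thm:9} and L\"uroth's theorem for $r=9$, this proves parts (i), (iii), (iv) and (v) of Theorem \ref{thm}. It remains to list the root types and to count the components.

\subsection{Some elliptic fibrations}\label{ss:fib}

We apply Lemma \ref{lem:tools}(b) in three situations, using the embeddings from the proof of Proposition \ref{prop:exist}.

\begin{enumerate}
\item Let $\hat K$ be $D_8$, $E_7+A_1$ or $D_5+A_3$, embedded primitively into $L$. Abstractly, $\hat K$ has a unimodular overlattice $E_8$ which contains a root $\gamma\notin\hat K$ with $2\gamma\in\hat K$. The class $e$ of $2\gamma$ in $V$ is non-zero, isotropic and orthogonal to $\xi(K)$. If $\xi(v)+\xi(v')=e$, then $(v+v')/2\in E_8$, so $v'=\pm v$ and $e=0$, which is false. Hence there is a fibration with $K_e=K$.
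\item Let $K\subset E_8\subset L=E_8+U$ induce $\xi$, as for $\hat K=E_8$ or $K=E_6+A_2$. An isotropic $e\in U/2U$ gives $K_e=K$. We may also take $e=\xi(v)+w$, where $v\in K$ is a root and $w\in U/2U$ is not isotropic. Then $K_e$ consists of $\pm v$ and the roots orthogonal to $v$.
\item Let $K=D_8$ and $H=0$. The linear form on $D_8/2D_8$ which cuts out $D_5+A_3$ is non-zero on an isotropic vector $e_0$ in the radical. If $e$ represents this form, then so does $e+e_0$, and one of the two is isotropic. Neither lies in $\xi(K)$. So there is a fibration with $K_e=D_5+A_3$.
\end{enumerate}

\subsection{The root types}

There are $100$ root types of rank $1,\dots,8$. Of these, $93$ appear as $K$ in Proposition \ref{prop:list}, so they are supported for $p>3$. The other seven are
\[
7A_1,\quad 8A_1,\quad D_4+4A_1,\quad A_3+5A_1,\quad 2A_2+4A_1,\quad D_4+2A_2,\quad A_2+6A_1 .
\]
The first three are contained in the two fibers $\tilde D_4$ provided by (1) for $[2D_4]$. The fourth is a subdiagram of $2A_3+3A_1$. The next two do not embed with finite index into any $K$ from Proposition \ref{prop:list}, so they do not occur.

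Suppose that $R=A_2+6A_1$ is supported. We may assume that the root invariant is $D_6+A_2$ or $[D_4+2A_1]+A_2$. Denote the six isolated curves by $\alpha_i\in L$ and the corresponding roots by $v_i\in K$. Their span $I\subset V$ is orthogonal to itself and to the non-degenerate plane $\xi(A_2)$, so $\dim I\le4$. Each linear relation among them involves exactly four curves, because $L$ is even. It follows that $\dim I=4$ and $I=\xi(R)^\perp$. We may number the curves so that the relations are given by the index sets $1234$, $1256$, $3456$, and so that $v=(v_1+\dots+v_4)/2$ lies in $K$.

The root $\alpha=(\alpha_1+\dots+\alpha_4)/2\in L$ pairs with $R$ in the same way as $v$. Hence $\alpha+\xi(v)\in I$. The space $I$ is spanned by $\alpha_1,\dots,\alpha_5$. Adding one of $\alpha_1,\dots,\alpha_4$ does not change $q$ on the coset $\xi(v)+I$, while adding $\alpha_5$ does. Since $q(\alpha)=q(\xi(v))$, the class of $\alpha$ is the image of a root $(\pm v_1\pm\dots\pm v_4)/2$. So $\alpha\in\Phi$, contradicting Lemma \ref{lem:support}.

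For $p=3$, two root invariants are missing. The type $4A_2$ survives, since it is contained in the fibers $\tilde E_6+\tilde A_2$ provided by (2). The type $3A_2+2A_1$ could only be supported on $K=E_6+2A_1$. But its discriminant group has $3$-length $3$, while its orthogonal complement in $L$ has rank $2$. So $3A_2$ would be imprimitive both in $L$ and in $K$, contradicting Lemma \ref{lem:tools}(c).

Thus there are $97$ root types of rank at most $8$ for $p>3$, and $96$ for $p=3$. Theorem \ref{thm:9} adds $31$, $30$ resp.~$28$ types of rank $9$.

\subsection{The number of components}

All lattices $K$ which contain $R$ with finite index have the same rank and the same determinant modulo squares. Sort the $116$ root invariants accordingly. Every class has at most ten members, except for the class of rank $8$ and square determinant, which has twenty. In that class, $R$ is one of the $15$ root sublattices of $E_8$ of rank $8$. Each of them other than $2A_3+2A_1$ embeds into at most eight members. The type $2A_3+2A_1$ embeds into exactly eleven:
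\[
\begin{array}{l}
{[A_3+2A_1]}+A_3,\quad [2A_3]+2A_1;\\
D_5+A_3,\quad [D_5+A_3],\quad [D_6+2A_1],\quad E_7+A_1,\quad [D_6+A_1]+A_1;\\
E_8,\quad [D_8],\quad [E_7+A_1];\\
D_8 .
\end{array}
\]
All eleven support it. For the first row, this is Proposition \ref{prop:exist}. For the other three rows, the constructions (1), (2) and (3) respectively give a fibration with reducible fibers
\[
\tilde D_5+\tilde A_3,\qquad \tilde D_6+2\tilde A_1\qquad\text{or}\qquad\tilde E_7+\tilde A_1 ,
\]
and each of these contains $2A_3+2A_1$. This proves part (ii) and completes the proof of Theorem \ref{thm}. \qed

\section{Singularities in characteristics $3$ and $5$}\label{s:35}

We use the following result of Matsumoto \cite[Thm.~1.2]{Ma}. Let a K3 surface of height $n$ in odd characteristic be the minimal resolution of a surface with rational double points, one of which is non-taut. Then the upper index of that point is $\max(0,i+1-n)$, where $i$ is the largest upper index for its Dynkin type. The singularities of $S$ reappear on its \'etale double cover. By Proposition \ref{prop:quintic}(c), we thus have to decide when $Z$ is not ordinary.

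Let $R$ have a summand $E_n$. Then $K$ also has a summand of type $E$. Place the corresponding triple point at the origin, with tangent $x=0$, and make $a$ monic. Putting $x=uz$, we find
\[
f=u^3F,\qquad F=z^3+u\,m(z)+u^2n(z),
\]
where $m=a_2z^2+b_3z+c_4$ and $n=z^2+b_4z+c_5$. By \eqref{eq:f}, the polynomial $n$ has distinct roots. All other affine singular points have $u\ne0$. The surface $Z$ is ordinary if and only if the Hasse invariant, the coefficient of $(xu)^{p-1}$ in $f^{(p-1)/2}$, is non-zero.

\subsection{Characteristic $3$}

The Hasse invariant is $a_2$. Assume that it vanishes. On $u\ne0$, the Jacobian ideal of $F$ contains $m-un$ and $m'+un'$, and hence $(mn)'$.

If $m\ne0$, then the origin has type $E_6$ or $E_7$. The polynomial $(mn)'$ has degree at most $1$, and it is non-zero because $n$ has distinct roots. As $n$ and $n'$ have no common zero, $z$ determines $u$. So the singular scheme on $u\ne0$ has length at most one, and there is at most one further singular point, a node.

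If $m=0$, then the origin has type $E_8$, and there is no further singular point. The Tjurina ideal of $f$ is $(x^3,u^3x,u^4)$, of colength $10$. The singularity $E_8^0$ has Tjurina number $12$. So the Weierstrass model of $Z$ has a point $E_8^1$, and $Z$ has height exactly $2$.

In summary, $K$ is one of $E_6$, $E_6+A_1$, $E_7$, $E_7+A_1$, $E_8$. The root sublattices of these which have a summand of type $E$ are
\[
E_6,\quad E_6+A_1,\quad E_6+A_2,\quad E_7,\quad E_7+A_1,\quad E_8 .
\]
Matsumoto's theorem gives the upper indices stated in Theorem \ref{thm2}.

\subsection{Characteristic $5$}

Only $E_8$ matters, so $m=a_2z^2$ and $c_5\neq0$. The Hasse invariant is $a_2^2+2b_4$. If it vanishes, then the discriminant of $F$ with respect to $u$ equals
\[
z^3(a_2^2z-4n)=z^3(z^2-b_4z+c_5).
\]
This has no non-zero multiple root, so there is no further singular point. Hence $R=K=E_8$.

\subsection{Conclusion}

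The quintic $f=x^3+u^3(x^2+u^2)$ lies in $\UU$ by Proposition \ref{prop:quintic}(d), with $P=u^2$, $g=0$ and $l=u$. It has $K=E_8$, and its Hasse invariant vanishes for both $p=3$ and $p=5$. By \ref{ss:fib}(2), the Enriques surface has a fiber $\tilde E_8$. This fiber contains all six root types above, so all configurations in Theorem \ref{thm2} occur.

Finally, each root type from Theorem \ref{thm} with a summand of type $E$ is of rank $9$ or is a subdiagram of $E_6+A_3$, $E_7+A_2$ or $E_8+A_1$. We have just seen that the K3 cover is ordinary whenever a type of rank $9$ has a non-taut summand. Hence every root type also occurs with $F$-pure singularities. This proves Theorem \ref{thm2}. \qed

\end{document}
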